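\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A best possible degree sequence Koml\'os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde, Liu and Treglown gave a degree sequence condition that forces an $n$-vertex graph to contain an $H$-tiling covering $xn-o(n)$ vertices. We replace their linear condition by a weaker, piecewise linear one. For every complete multipartite graph $H$ and every $x\in(0,1]$, it is asymptotically the weakest sufficient condition none of whose terms exceeds Koml\'os' minimum degree threshold. We also reduce the error term from $o(n)$ to $n^{1-c}$, and show that a polynomial error term is necessary, in contrast to the minimum degree and Ore-type problems. As an application we strengthen the degree sequence theorem of Hyde and Treglown on perfect tilings.
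\end{abstract}
\maketitle

\begin{center}MSC2020: 05C35, 05C70.\end{center}

\section{Introduction}

Many problems in extremal graph theory ask how large the degrees of a graph $G$ must be before it contains many disjoint copies of a fixed graph $H$. A family of vertex-disjoint copies of $H$ in $G$ is an \emph{$H$-tiling}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. The minimum degree that forces a perfect $H$-tiling was found by Hajnal and Szemer\'edi~\cite{hs} for cliques, and by K\"uhn and Osthus~\cite{ko}, up to an additive constant, for all $H$. Balogh, Kostochka and Treglown~\cite{bkt} conjectured a degree sequence version of the former result. Treglown~\cite{tr} proved it asymptotically, and Li and Zhang~\cite{lz} recently settled the case of triangles.

Our main concern is with tilings that cover a prescribed proportion $x$ of the vertices. Throughout, $H$ has $h$ vertices and chromatic number $r\ge2$, the least possible size of a colour class in an $r$-colouring of $H$ is $\sigma$, and $\omega:=(h-\sigma)/(r-1)$. Given $n$ and $x\in(0,1]$, set
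\begin{equation}\label{ta}
t:=\frac{xn}{h}\qquad\text{and}\qquad a:=\frac{n-\sigma t}{r-1}.
\end{equation}
Thus $t$ is the number of copies of $H$ that we seek.

\begin{thm}[Koml\'os~\cite{kom}]\label{komlos}
Let $x\in(0,1]$ and $\eta>0$. If $n$ is sufficiently large, then every $n$-vertex graph $G$ with $\delta(G)\ge n-a$ has an $H$-tiling covering at least $(x-\eta)n$ vertices.
\end{thm}

We call $n-a=(r-2)a+\sigma t$ the \emph{Koml\'os threshold}. For $x=1$, Shokoufandeh and Zhao~\cite{sz} showed that only a bounded number of vertices need be left uncovered. Gao, Guo, Wang and Zhang~\cite{ggwz} have obtained the same conclusion under the corresponding Ore-type condition. In another direction, Hyde, Liu and Treglown allowed almost $a$ vertices to fall below the threshold.

\begin{thm}[Hyde, Liu and Treglown~\cite{hlt}]\label{hlt}
Let $x\in(0,1]$ and $\eta>0$, and let $n$ be sufficiently large. If $G$ has degree sequence $d_1\le\dots\le d_n$ and
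\[d_i\ge(r-2)a+\frac{\sigma t}{a}\,i\quad\text{for all }1\le i\le a,\]
then $G$ has an $H$-tiling covering at least $(x-\eta)n$ vertices.
\end{thm}

The main theorem of~\cite{hlt} is the case $x=1$, where $a=\omega n/h$ and the slope is $\sigma/\omega$. Its authors showed that this slope is optimal for \emph{bottle graphs}, the complete $r$-partite graphs with class sizes $\sigma,\omega,\dots,\omega$. They asked for which other graphs it is optimal, and suspected that for some it is not.

Our main result weakens the hypothesis of their theorem and strengthens its conclusion. Fix an $r$-colouring of $H$ with class sizes
\[\sigma=h_1\le h_2\le\dots\le h_r,\qquad\text{and set }\ c:=h^{-r}.\]

\begin{thm}\label{main}
There exists $n_0=n_0(H)$ such that the following holds. Let $G$ be a graph on $n\ge n_0$ vertices with degree sequence $d_1\le\dots\le d_n$ such that
\begin{equation}\label{maincond}
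d_i\ge\max\left\{\Big(1-\frac{\omega+\sigma}{h}\Big)n+\frac{\sigma}{h_r}\,i,\ \ \Big(1-\frac{\omega}{h}\Big)n-\frac{\sigma}{h_2}\Big(\frac{\omega n}{h}-i\Big)\right\}\quad\text{for all }1\le i\le\frac{\omega n}{h}.
\end{equation}
Then $G$ has an $H$-tiling covering all but at most $n^{1-c}$ vertices.
\end{thm}

The bound in (\ref{maincond}) has the same endpoints as that in Theorem~\ref{hlt}, but it starts with slope $\sigma/h_r$ and ends with slope $\sigma/h_2$. So whenever $h_2<h_r$ it is lower by a linear amount in the interior of the range. This confirms the suspicion in~\cite{hlt}.

Theorem~\ref{main} is the case $x=1$ of a result for all proportions. Define
\begin{equation}\label{fmu}
f:=\min\{n-ht,\ a-h_2t\}\qquad\text{and}\qquad
\mu(i):=\max\left\{\frac{i-(n-ht)}{h_r},\ t-\frac{a-i}{h_2}\right\}.
\end{equation}
The function $\mu$ is convex and increasing, with $\mu(f)=0$ and $\mu(a)=t$.

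\begin{thm}\label{xmain}
There exists $n_0=n_0(H)$ such that the following holds for all $x\in(0,1]$. Let $G$ be a graph on $n\ge n_0$ vertices with degree sequence $d_1\le\dots\le d_n$ such that
\begin{equation}\label{xcond}
d_i\ge(r-2)a+\sigma\mu(i)\quad\text{for all }f<i\le a.
\end{equation}
Then $G$ has an $H$-tiling covering at least $xn-n^{1-c}$ vertices.
\end{thm}

For $0<i<a$ we have $\mu(i)\le ti/a$, with equality only if $x=1$ and $h_2=h_r$. So Theorem~\ref{xmain} implies Theorem~\ref{hlt}, and for $x<1$ its hypothesis is strictly weaker for every $H$. Table~\ref{tab} gives some examples.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$H$ & $x$ & $a$ & Theorem~\ref{hlt} & Theorem~\ref{xmain}\\
\hline
$K_{1,1,2}$ & $1$ & $3n/8$ & $3n/8+2i/3$ & $\max\{3n/8+i/2,\ n/4+i\}$\\
$K_{2,4,6}$ & $1$ & $5n/12$ & $5n/12+2i/5$ & $\max\{5n/12+i/3,\ 3n/8+i/2\}$\\
$K_3$ & $1/2$ & $5n/12$ & $5n/12+2i/5$ & $n/6+i$, only for $i>n/4$\\
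$K_{1,2}$ & $1/2$ & $5n/6$ & $i/5$ & $i/2-n/4$, only for $i>n/2$\\
\hline
\end{tabular}
\medskip
\caption{The lower bounds required of $d_i$ for $i\le a$.}\label{tab}
\end{table}

Piguet and Saumell~\cite{ps} showed that, for $x<1$, a positive fraction of the vertices may be exempted from the degree condition in Theorem~\ref{komlos}, provided that all other vertices meet it. Their result is incomparable with Theorem~\ref{hlt}. Theorem~\ref{xmain} permits both relaxations at once: it exempts $f\ge(1-x)n/(r-1)$ vertices, and it allows almost $a$ vertices to lie below the threshold.

When $H$ is complete multipartite, condition (\ref{xcond}) is best possible in a strong sense. No term of it can be lowered significantly, even if all later terms are raised to the Koml\'os threshold (Proposition~\ref{ex1}). For these graphs $H$, Theorem~\ref{xmain} therefore determines asymptotically \emph{all} sufficient lower bounds on the degree sequence that nowhere exceed the threshold.

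In view of~\cite{sz,ggwz} one might expect that $n^{1-c}$ can be replaced by a constant. This is false for every complete multipartite $H$ with $\sigma\ge2$, even under the hypothesis of Theorem~\ref{hlt}. Moreover, $c$ must depend on $H$ (Proposition~\ref{ex2}).

Finally we consider perfect tilings. For $r\ge3$ write $\mathrm{hcf}(H)=1$ if the differences between the sizes of two colour classes, taken over all $r$-colourings of $H$, have highest common factor $1$. For such $H$, Hyde and Treglown~\cite{ht} proved that adding $\eta n$ to the condition of Theorem~\ref{hlt} with $x=1$ forces a perfect $H$-tiling. The same is true of our condition.

\begin{thm}\label{perfect}
Suppose that $r\ge3$ and $\mathrm{hcf}(H)=1$. Let $\eta>0$, and let $n$ be sufficiently large and divisible by $h$. If an $n$-vertex graph $G$ satisfies (\ref{maincond}) with $\eta n$ added to the right-hand side, then $G$ has a perfect $H$-tiling.
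\end{thm}

\noindent{\bf Organisation of the paper.}
Section~\ref{notation} fixes notation, and Section~\ref{extremal} contains the extremal examples. In Section~\ref{derive} we reduce Theorem~\ref{xmain} to a statement about fractional tilings, which is proved in Section~\ref{fractional}. Theorem~\ref{perfect} is deduced in Section~\ref{perfectsec}. We do not use the Regularity lemma.

\section{Notation and Definitions}\label{notation}

We count each vertex as a non-neighbour of itself, so a vertex $v$ of $G$ has $\bar d(v):=|G|-d(v)$ non-neighbours. For $R\subseteq V(G)$, the set of common neighbours of $R$ is $N(R)$. We identify cliques with their vertex sets. A \emph{fractional $H$-tiling} assigns non-negative weights to the copies of $H$ in $G$ so that the copies containing any one vertex have total weight at most $1$. Its \emph{size} is the sum of all the weights. Put $\sigma_k:=h_1+\dots+h_k$ for $0\le k\le r$. Implicit constants depend only on $H$ unless we say otherwise.

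We use the definitions of $a$, $f$ and $\mu$ in (\ref{ta}) and (\ref{fmu}) for all real $n,t$ with $0\le t\le n/h$. They are homogeneous: for $p>0$, the pair $(pn,pt)$ gives $pa$, $pf$ and the function $i\mapsto p\mu(i/p)$.

\begin{fact}\label{fact}
The following hold.
\begin{itemize}
\item[(i)] We have $f\ge0$, $\mu(f)=0$ and $\mu(a)=t$.
\item[(ii)] The function $\mu$ is increasing and convex, and $\sigma\mu$ is $1$-Lipschitz.
\item[(iii)] If $f\le i\le a$ and $2\le k\le r$, then $(\sigma_k-\sigma)t+i-h_k\mu(i)\le(k-1)a$.
\end{itemize}
\end{fact}

\begin{proof}
Since $n\ge ht$ we have $a\ge\omega t\ge h_2t$, so $f\ge0$. The number $f$ is the smaller of the zeros of the two linear functions defining $\mu$, so $\mu(f)=0$. Also $n-a=\sigma t+(r-2)a\ge(h-\omega)t\ge(h-h_r)t$, which gives $\mu(a)=t$. Part (ii) holds as $\sigma\le h_2\le h_r$.

For $k=2$ and $k=r$, part (iii) says that $\mu(i)$ is at least each of the two terms in its definition. When $k$ increases by one, the left-hand side increases by $h_{k+1}(t-\mu(i))+h_k\mu(i)$. This is non-decreasing in $k$, because $0\le\mu(i)\le t$. So the left-hand side is convex in $k$ and the right-hand side is linear, and the remaining cases follow.
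\end{proof}

\section{Extremal Examples}\label{extremal}

In this section $H=K_{h_1,\dots,h_r}$. The first example concerns the degree condition and the second concerns the error term.

\smallskip
\noindent{\bf Extremal Example 1.} The following is a variant of constructions in~\cite{bkt,hlt}.

\begin{prop}\label{ex1}
Suppose that $t,a,i,m$ are integers with $f<i<a$ and $0\le m<\mu(i)$. There is an $n$-vertex graph $G$ with
\[d_1=\dots=d_i=(r-2)a+\sigma m\qquad\text{and}\qquad d_{i+1}\ge n-a\]
in which every $H$-tiling has at most $t-(\mu(i)-m)/(\sigma+r)$ members.
\end{prop}

\begin{proof}
Take a clique $V_1$ of size $\sigma t$ and independent sets $V_2,\dots,V_r$ of size $a$, and join all vertices in different sets. Choose $A\subseteq V_1$ of size $\sigma m$ and $C\subseteq V_2$ of size $i$, and delete the edges between $C$ and $V_1\setminus A$. The degrees are as stated.

Since $G-V_1$ is $K_r$-free, every copy of $H$ has a whole class in $V_1$. Call the copy \emph{standard} if it has exactly $\sigma$ vertices in $V_1$. In that case each of $V_2,\dots,V_r$ contains exactly one of its other classes. Consider a tiling with $t-D$ members, of which $q$ are not standard. Counting vertices in $V_1$ gives $0\le q\le\sigma D$.

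A standard copy meeting $C$ uses $\sigma$ vertices of $A$, so there are at most $m$ of these. Every other standard copy uses at least $h_2$ vertices of $V_2\setminus C$, and no copy uses more than $h_r$ vertices of $C$. Hence
\[h_2(t-D-q-m)\le a-i\qquad\text{and}\qquad h(t-D)\le n-i+h_r(m+q).\]
As $h\le rh_r$, these give $\mu(i)\le m+q+rD\le m+(\sigma+r)D$.
\end{proof}

Now take any non-decreasing sequence of lower bounds on $d_1,\dots,d_n$ whose terms are at most $n-a$ and whose $i$th term is at most $(r-2)a+\sigma m$. The graph $G$ satisfies all of these bounds. If $\mu(i)-m$ is linear in $n$, then it falls short of $t$ disjoint copies of $H$ by a linear amount.

\smallskip
\noindent{\bf Extremal Example 2.} In~\cite{tr,ht} a star forest is placed in the neighbourhood of one vertex, so that this vertex cannot be covered. For $r\ge3$ we adapt that idea to obtain many such vertices.

\begin{prop}\label{ex2}
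Suppose that $\sigma\ge2$, and let $n$ be large and divisible by $(r-1)h$. There is an $n$-vertex graph $G$, satisfying the condition of Theorem~\ref{hlt} with $x=1$, in which $k$ vertices lie in no copy of $H$, where
\begin{itemize}
\item[(i)] $k=\Omega(n^{1/3})$ if $r=2$;
\item[(ii)] $k=\Omega(n^{1/2})$ if $r\ge3$;
\item[(iii)] $k=\Omega(n^{1-1/\sigma})$ if $r\ge3$ and $h_2>(\sigma-1)!$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r=2$ and $k:=\lfloor n^{1/3}/2\rfloor$. Take $k$ disjoint stars with $k$ leaves each, and a clique $W$ on the remaining vertices. Choose disjoint sets $W_1,\dots,W_k\subseteq W$ of size $2k^2$, and join the $j$th leaf of every star to $W_j$. There are $k$ vertices of degree $k$ and $k^2$ vertices of degree $2k^2+1$, and all others have degree at least $n/2$. So $d_i\ge\min\{i,n/2\}$ for all $i$, which implies the condition. The centres of the stars lie in no $4$-cycle, and hence in no copy of $H$.

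Now let $r\ge3$. Let $\Gamma$ be a $K_{h_1,h_2}$-free graph on $a=\omega n/h$ vertices with as many edges as possible, and put $D:=e(\Gamma)/a=o(n)$. The constructions in~\cite{ars} give $D=\Omega(n^{1/2})$, and $D=\Omega(n^{1-1/\sigma})$ if $h_2>(\sigma-1)!$. Since $\Gamma$ has a subgraph of minimum degree at least $D$, at least $D$ of its vertices have degree at least $D$. Put $k:=\lfloor D/(h+2)\rfloor$.

Partition $n$ vertices into an independent set $Z$ of size $k$, a set $I$ of size $a+k$, a further $r-3$ independent sets of size $a$, and a clique $W$. On $I$ place a copy of $\Gamma$ and $k$ isolated vertices. Join all vertices in different parts, except that there are no edges between $Z$ and $W$.

The $k$ vertices of $Z$ have degree $(r-2)a+k$. At most $a+2k-D\le a-hk$ vertices have degree below $n-a$, and those outside $Z$ have degree at least
\[n-a-k\ge(r-2)a+\frac{\sigma}{\omega}(a-hk).\]
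So the condition holds. If a copy of $H$ contained $z\in Z$, then $r-1$ of its classes would lie in the neighbourhood of $z$. Each independent set meets at most one of these classes, so two of them would lie inside $I$. This contradicts the choice of $\Gamma$.
\end{proof}

\section{Deriving Theorem~\ref{xmain} from a fractional result}\label{derive}

We need a form of the degree condition that tolerates small errors.

\begin{define}\label{adm}
\textnormal{Let $n,t,K$ be real, with $0\le t\le n/h$ and $K\ge1$. A graph $G$ is \emph{$(n,t,K)$-admissible} if $|G|\ge n+2^rK$ and $V(G)$ has a partition into sets $F,S,B$ (the \emph{free}, \emph{small} and \emph{big} vertices) such that
\begin{itemize}
\item[(A1)] $|F|\le f$ and $|S|\le a-f$;
\item[(A2)] $\bar d(v)\le a+K$ for all $v\in B$;
\item[(A3)] every non-empty $T\subseteq S$ contains a vertex $v$ with $\bar d(v)\le a+\sigma t-\sigma\mu(f+|T|)+K$.
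\end{itemize}}
\end{define}

Set $\beta:=1/(rh_r^{r-1})$, so that $c<\beta\le1/2$.

\begin{thm}\label{frac}
Let $M$ be a sufficiently large integer and let $K\ge M^{1-\beta}\log M$. Every $(n,t,K)$-admissible graph on at most $2M$ vertices has a fractional $H$-tiling of size at least $t$.
\end{thm}

To deduce Theorem~\ref{xmain} we run a random greedy process, choosing a new fractional tiling at each step.

\begin{proof}[Proof of Theorem~\ref{xmain}]
We may assume that $t\ge1$. Label the vertices $v_1,\dots,v_n$ so that $d(v_i)=d_i$. Since $a-f\ge h_2t\ge1$, condition (\ref{xcond}) applies to $i=\lfloor a\rfloor$. So by Fact~\ref{fact},
\begin{equation}\label{nondeg}
\bar d(v_i)\le a+\sigma t-\sigma\mu(i)\ \text{ for }f<i\le a,\qquad \bar d(v_i)\le a+1\ \text{ for }i>a.
\end{equation}

Put $K:=n^{1-\beta}\log n$ and $V_0:=V(G)$. Given $V_s$, take a largest fractional $H$-tiling $\phi$ of $G[V_s]$. Let $\nu_s$ be its size, and let $\phi(v)$ be the total weight of the copies containing $v$. Obtain $V_{s+1}$ from $V_s$ by deleting at most one object: a copy $H'$ of $H$ with probability $\phi(H')/n$, or a single vertex $v\in V_s$ with probability $(1-\phi(v))/n$. These probabilities sum to at most $|V_s|/n\le1$. Each vertex of $V_s$ is deleted with probability exactly $1/n$, and the deleted copies form an $H$-tiling in $G$.

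\begin{claim}\label{step}
Let $p_s:=(1-1/n)^s$. For every $s\ge0$ we have $\mathbb E\nu_s\ge p_st-O(K)$.
\end{claim}

\noindent{\it Proof of Claim~\ref{step}.}
Write $p:=p_s$. For fixed $W\subseteq V(G)$, the sequence $p_{s-j}|W\cap V_j|$, where $0\le j\le s$, is a martingale. Its $j$th increment has absolute value at most $hp_{s-j}$, and the squares of these bounds sum to at most $h^2n$. By Azuma's inequality,
\begin{equation}\label{conc}
\big||W\cap V_s|-p|W|\big|\le K
\end{equation}
fails with probability at most $2\exp(-K^2/(2h^2n))$. As $K\ge\sqrt n\log n$, with probability at least $1-1/n$ the bound (\ref{conc}) holds whenever $W$ is an initial segment $\{v_1,\dots,v_i\}$ or the set of non-neighbours of a vertex. It suffices to show that $\nu_s\ge pt-O(K)$ in this event.

Let $F,S,B$ consist of those $v_i\in V_s$ with $i\le f$, with $f<i\le a$ and with $i>a$ respectively. By (\ref{conc}), after discarding $O(K)$ vertices we have $|F|\le pf$ and $|S|\le p(a-f)$. Add to $B$ a set of $O(K)$ new vertices, each adjacent to all other vertices, so that the resulting graph $G'$ has at least $pn+2^r\cdot4K$ vertices.

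We check that $G'$ is $(pn,pt,4K)$-admissible. Condition (A2) follows from (\ref{nondeg}) and (\ref{conc}). For (A3), let $\mu'$ be the function associated with $(pn,pt)$, and let $v_i$ be the last vertex of a non-empty set $T\subseteq S$. By (\ref{conc}) we have $pf+|T|\le pi+3K$. Hence $\sigma\mu'(pf+|T|)\le\sigma p\mu(i)+3K$ by Fact~\ref{fact}(ii). So the number of non-neighbours of $v_i$ in $G'$ is at most
\[p\big(a+\sigma t-\sigma\mu(i)\big)+K\le pa+\sigma pt-\sigma\mu'(pf+|T|)+4K,\]
as required. Theorem~\ref{frac}, with $M=n$, gives a fractional $H$-tiling of $G'$ of size at least $pt$. The copies that meet the new vertices have total weight $O(K)$. This proves the claim.

\smallskip
The expected number of copies deleted in the first $L:=\lceil n\log n\rceil$ steps is therefore
\[\frac1n\sum_{s<L}\mathbb E\nu_s\ge(1-p_L)t-O(K\log n)=t-O(n^{1-\beta}\log^2n).\]
Since $c<\beta$, some outcome covers at least $xn-n^{1-c}$ vertices.
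\end{proof}

\noindent{\bf Outline of the proof of Theorem~\ref{frac}.}
We use linear programming duality, which was applied to Koml\'os' theorem by Hladk\'y, Hu and Piguet~\cite{hhp} and by Piguet and Saumell~\cite{ps}. Given vertex weights under which every copy of $H$ has weight at least $1$, we must show that the total weight is at least $t$. Under a minimum degree condition it is enough to examine one greedily chosen $r$-clique. We construct a further clique through each small vertex of low weight, and give the cliques multiplicities that sum to $t$. We then show that, above every weight threshold, these cliques demand no more vertices than $G$ has. In building the further cliques we compare degrees only inside the current common neighbourhood, which allows several small vertices to share a clique.

\section{Fractional $H$-tilings in graphs}\label{fractional}

Let $w:V(G)\to[0,\infty)$. If the vertices of an $r$-clique $Q$ have weights $w_1\ge\dots\ge w_r$, define
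\[\mathrm{cost}(Q):=h_1w_1+\dots+h_rw_r.\]

\begin{lem}\label{key}
Let $G$ be $(n,t,K)$-admissible and let $w:V(G)\to[0,\infty)$. If fewer than $K^r/r!$ of the $r$-cliques in $G$ have cost less than $1$, then $\sum_{v\in V(G)}w(v)\ge t$.
\end{lem}

\begin{proof}
Let $F,S,B$ be as in Definition~\ref{adm}. We will repeatedly use that $|F\cup S|\le a$ and $|G|\ge(r-1)a+\sigma t+2^rK$.

Call an $r$-set \emph{bad} if it is a clique of cost less than $1$. Working downwards, call a smaller set $R$ bad if $R\cup\{y\}$ is bad for at least $K$ vertices $y\notin R$. All other sets of size at most $r$ are \emph{good}. The empty set is good, since otherwise there would be at least $K^r/r!$ bad $r$-sets. For a good clique $R$ with $|R|<r$, let $N'(R)$ be the set of $y\in N(R)$ such that $R\cup\{y\}$ is good. Then $|N(R)\setminus N'(R)|<K$.

\smallskip
\noindent{\it Step 1: Choosing the first clique.}
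For $j=1,\dots,r-1$, let $x_j$ have least weight among the vertices of $B\cap N(\{x_1,\dots,x_{j-1}\})$ for which all subsets of $\{x_1,\dots,x_j\}$ are good. There are at least $|G|-a-(r-2)(a+K)-2^{r-2}K>0$ candidates. The candidate sets are nested, so $w(x_1)\le\dots\le w(x_{r-1})$.

Put $X:=\{x_1,\dots,x_{r-1}\}$. Let $E$ be the set of vertices $y$ such that $R\cup\{y\}$ is bad for some $R\subseteq X$. Then $|E|\le2^{r-1}K$, so $N(X)\setminus E$ is non-empty. Let $x_r$ be a vertex of least weight in this set, and put
\[Q_0:=X\cup\{x_r\},\qquad\tau:=\max\{w(x_{r-1}),w(x_r)\},\qquad P:=\{v\in S\setminus E:w(v)<\tau\}.\]
Thus $Q_0$ is a good $r$-clique.

\smallskip
\noindent{\it Step 2: Choosing a clique through each $v\in P$.}
Let $J_v$ be the set of $j\le r-1$ such that $x_j$ is not adjacent to $v$. If there is no such $j$, put $J_v:=\{r-1\}$ instead. In this case $w(x_r)\le w(v)<\tau$, so
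\begin{equation}\label{special}
P\cap N(X)\ne\emptyset\quad\text{implies}\quad\tau=w(x_{r-1}).
\end{equation}
Start with the good clique $R:=\{v\}\cup\{x_j:j\le r-1,\ j\notin J_v\}$, and extend it as follows.
\begin{itemize}
\item While $|R|<r-1$, add a vertex of least weight among those vertices of $N'(R)$ that have at most $a+K$ non-neighbours in $N(R)$.
\item When $|R|=r-1$, add a vertex of least weight in $N'(R)$.
\end{itemize}
As long as $|R|\le r-1$ we have $|N(R)|\ge|G|-\bar d(v)-(|R|-1)(a+K)$, and so
\begin{equation}\label{size}
|N'(R)|>(r-1-|R|)a+\big(a+\sigma t+K-\bar d(v)\big).
\end{equation}
The last bracket is non-negative, by (A3) applied to $\{v\}$. Hence $N'(R)$ is non-empty, and it contains a big vertex if $|R|<r-1$. So the procedure can be completed, and it yields a good $r$-clique $Q_v$.

\smallskip
\noindent{\it Step 3: Choosing multiplicities.}
Order $P$ so that $\max_{y\in Q_v}w(y)$ is non-increasing. If $v$ is the $s$th vertex in this order, define
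\[\delta_v:=\mu(f+s)-\mu(f+s-1),\qquad j_v:=\min J_v,\qquad m_v:=\min\{\delta_v,\ 1/h_{r+1-j_v}\}.\]
Put $m_0:=t-\sum_{v\in P}m_v$. This is non-negative, since $\sum_{v\in P}\delta_v=\mu(f+|P|)\le\mu(a)=t$.

\begin{claim}\label{level}
Let $\theta\ge0$ and $A:=\{y\in V(G):w(y)>\theta\}$. Then
\begin{equation}\label{goal}
m_0\,\sigma_{|Q_0\cap A|}+\sum_{v\in P}m_v\,\sigma_{|Q_v\cap A|}\le|A|.
\end{equation}
\end{claim}

The claim implies the lemma. Indeed, over $\theta\ge0$ the integral of $\sigma_{|Q\cap A|}$ is $\mathrm{cost}(Q)$, and the integral of $|A|$ is $\sum_yw(y)$. Each of our cliques is good, so has cost at least $1$, and the multiplicities sum to $t$.

To prove the claim, call the vertices of $A$ \emph{heavy} and all other vertices \emph{light}.

\smallskip
\noindent{\bf Case 1: $\theta<\tau$.}
Let $x_1,\dots,x_j$ be the light vertices of $X$, where $0\le j\le r-1$, and put $k:=r-j$. Then $|Q_0\cap A|\le k$. For a vertex $y$, let $e(y)$ be the number of its non-neighbours among $x_1,\dots,x_j$. Put $g(y):=e(y)$ if $y$ is heavy, and $g(y):=e(y)-1$ if $y$ is light. By (A2),
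\[|A|=|G|-\sum_ye(y)+\sum_yg(y)\ge|G|-j(a+K)+\sum_yg(y).\]
We have $g(y)\ge-1$, with equality exactly when $y$ is a light common neighbour of $x_1,\dots,x_j$. If $k=1$ then $x_r$ is heavy, so all such vertices lie in $E$. If $k\ge2$ then $x_{j+1}$ is heavy, so none of them lies in $B\setminus E$, and therefore they all lie in $E\cup F\cup P$. It follows that
\begin{equation}\label{Alow}
|A|\ge\sigma t+\sum_{v\in P}g(v)+\begin{cases}0&\text{if }k=1,\\(k-1)a-f&\text{if }k\ge2.\end{cases}
\end{equation}

Let $v\in P$. If $v\in N(X)$ then $j\le r-2$, by (\ref{special}). So in every case $Q_v$ contains $v$ and all its neighbours among $x_1,\dots,x_j$, whence $|Q_v\cap A|\le k+g(v)$.

If $g(v)\ge1$ then $j_v\le j-e(v)+1$, so $k+g(v)\le r+1-j_v$. Thus whenever $g(v)\ge0$ we have
\[m_v(\sigma_{k+g(v)}-\sigma_k)\le m_v\,g(v)\,h_{r+1-j_v}\le g(v).\]
When $k=1$ this covers every $v\in P$. The left-hand side of (\ref{goal}) is then at most $\sigma t+\sum_{v\in P}g(v)$, and we are done by (\ref{Alow}).

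So suppose that $k\ge2$. If $g(v)=-1$ then $j_v\ge j+1$, so $m_vh_k\ge\min\{\delta_vh_k,1\}$. Therefore
\[m_v(\sigma_{k-1}-\sigma_k)=-m_vh_k\le g(v)+\max\{1-\delta_vh_k,\,0\}.\]
As $\mu$ is convex, the vertices $v$ with $\delta_vh_k<1$ form an initial segment of $P$, of size $s$ say. So the terms $\max\{1-\delta_vh_k,0\}$ sum to $s-h_k\mu(f+s)$ over all of $P$. Hence the left-hand side of (\ref{goal}) is at most
\[\sigma_kt+\sum_{v\in P}g(v)+s-h_k\mu(f+s).\]
By Fact~\ref{fact}(iii) with $i=f+s$, this is at most the right-hand side of (\ref{Alow}).

\smallskip
\noindent{\bf Case 2: $\theta\ge\tau$.}
Now all vertices of $Q_0\cup P$ are light. Let $T$ be the set of $v\in P$ for which $Q_v$ has a heavy vertex. We may assume that $T\ne\emptyset$. As $T$ is an initial segment of $P$, we have $\sum_{v\in T}\delta_v=\mu(f+|T|)$.

For $v\in T$, let $R_v$ be the clique reached in Step~2 just before the first heavy vertex was added, and put $\ell_v:=r-1-|R_v|$. Then $|Q_v\cap A|\le\ell_v+1\le|J_v|\le r-j_v$. So $m_v\sigma_{|Q_v\cap A|}\le\sigma\delta_v+\ell_v$, and it suffices to prove that
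\begin{equation}\label{goal2}
|A|\ge\sigma\mu(f+|T|)+\sum_{v\in T}\ell_v.
\end{equation}
The choices made in Step~2 have the following consequence.
\begin{itemize}
\item[$(*)$] Every light vertex of $N'(R_v)$ has more than $a+K$ non-neighbours in $N(R_v)$, and so lies in $F\cup S$. If $\ell_v=0$ then $N'(R_v)$ has no light vertex.
\end{itemize}

Let $T'$ be the set of $v\in T$ that lie in $N'(R_u)$ for some $u\in T$. Put $\ell^*_v:=\ell_v+1$ for $v\in T'$, and $\ell^*_v:=\ell_v$ for $v\in T\setminus T'$. Let $\ell^*$ be the largest of these numbers, and let $T^*\subseteq T$ be the set on which it is attained. By (\ref{size}) and (A3), there is $z\in T^*$ with
\[|N'(R_z)|\ge\ell_za+\sigma\mu(f+|T^*|).\]
If $\ell^*=0$, then $T^*=T$ and every $\ell_v$ is zero. In this case $N'(R_z)\subseteq A$ by $(*)$, and (\ref{goal2}) holds.

So suppose that $\ell^*\ge1$. If $z\notin T'$, put $U:=N'(R_z)$. Otherwise choose $u\in T$ with $z\in N'(R_u)$, and put $U:=N'(R_z)\cup N'(R_u)$. In the latter case $(*)$ shows that $z$ has more than $a$ non-neighbours in $N'(R_u)$, and none of these lies in $N'(R_z)$, since $z\in R_z$. In both cases
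\[|U|\ge\ell^*a+\sigma\mu(f+|T^*|).\]
By $(*)$ the light vertices of $U$ lie in $F\cup S$, and by the definition of $T'$ none of them lies in $T\setminus T'$. So there are at most $a-|T\setminus T'|$ of them. Since $a\ge|T|$, we obtain
\[|A|\ge(\ell^*-1)a+|T\setminus T'|+\sigma\mu(f+|T^*|)\ge\ell^*|T|-|T'|+\sigma\mu(f+|T^*|).\]
On the other hand, by the definition of $T^*$ and by Fact~\ref{fact}(ii),
\[\sum_{v\in T}\ell_v\le\ell^*|T|-|T\setminus T^*|-|T'|\qquad\text{and}\qquad\sigma\mu(f+|T|)\le\sigma\mu(f+|T^*|)+|T\setminus T^*|.\]
Together these give (\ref{goal2}). This proves Claim~\ref{level}, and hence the lemma.
\end{proof}

To pass from cliques to copies of $H$ we use the following theorem.

\begin{thm}[Erd\H os~\cite{er}]\label{erdos}
Let $r\ge2$ and $q\ge1$, and let $m$ be sufficiently large. Every $r$-uniform hypergraph with at most $m$ vertices and at least $m^{r-1/q^{r-1}}$ edges contains a complete $r$-partite $r$-uniform hypergraph with classes of size $q$.
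\end{thm}

\begin{proof}[Proof of Theorem~\ref{frac}]
Let $G$ be such a graph. By linear programming duality, it suffices to show that $\sum_vw(v)\ge t$ whenever $w:V(G)\to[0,\infty)$ gives every copy of $H$ total weight at least $1$.

Suppose that this fails for some $w$. By Lemma~\ref{key}, at least $K^r/r!\ge(2M)^{r-r\beta}$ of the $r$-cliques have cost less than $1$. By Theorem~\ref{erdos} there are disjoint sets $U_1,\dots,U_r$ of size $h_r$ all of whose transversals are such cliques. Let $w_i$ be the largest weight in $U_i$, and relabel so that $w_1\ge\dots\ge w_r$. Then $\sum_ih_iw_i<1$. Choosing $h_i$ vertices from each $U_i$ gives a copy of $H$ of weight less than $1$, a contradiction.
\end{proof}

\section{Perfect $H$-tilings in graphs}\label{perfectsec}

Say that a set $Y$ \emph{links} two vertices $u,v\notin Y$ if both $G[Y\cup\{u\}]$ and $G[Y\cup\{v\}]$ have perfect $H$-tilings. We use the following absorbing lemma.

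\begin{lem}[Lo and Markstr\"om~\cite{lm}]\label{absorb}
For all $q\in\mathbb N$ and $\gamma,\varepsilon>0$ there is $\xi>0$ such that the following holds for large $n$. Suppose that any two vertices of an $n$-vertex graph $G$ are linked by at least $\gamma n^{qh-1}$ sets of size $qh-1$. Then there is $Z\subseteq V(G)$ with $|Z|\le\varepsilon n$ such that $G[Z\cup W]$ has a perfect $H$-tiling whenever $W\subseteq V(G)\setminus Z$, $|W|\le\xi n$ and $h$ divides $|W|$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{perfect}]
Here implicit constants may depend on $\eta$. Consider the lattice in $\mathbb Z^r$ generated by the vectors of class sizes of ordered $r$-colourings of $H$. Interchanging two colours shows that it contains $d(\mathbf e_1-\mathbf e_2)$ for every difference $d$ of two class sizes in a colouring. As $\mathrm{hcf}(H)=1$, we can write $\mathbf e_1-\mathbf e_2=\mathbf p-\mathbf q$, where $\mathbf p$ and $\mathbf q$ are non-empty sums of generators. Let $L$ be the complete $r$-partite graph with class sizes $\mathbf p-\mathbf e_1=\mathbf q-\mathbf e_2$. Adding a vertex to either of its first two classes gives a graph with a perfect $H$-tiling.

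Let $a=\omega n/h$, and call a vertex big if its degree is at least $n-a$. Fewer than $a$ vertices are not big, and $\delta(G)\ge(r-2)a+\eta n$. So one arbitrary vertex and $j$ big vertices have at least $\eta n$ common neighbours if $j\le r-2$, and at least $\eta n$ big common neighbours if $j\le r-3$.

Given $u$ and $v$, choose a big neighbour $y_1$ of $u$, a big neighbour $y_3$ of $v$, and a common neighbour $y_2$ of $y_1$ and $y_3$. Extend each edge of the path $uy_1y_2y_3v$ to an $r$-clique, by adding $r-3$ big vertices and then one more vertex. Finally, replace $u$ in its clique by another common neighbour $y_0$ of the remaining $r-1$ vertices, and likewise replace $v$ by $y_4$. This gives cliques $Q_1,\dots,Q_4$ with $y_{i-1},y_i\in Q_i$. Keeping all vertices distinct, we have at least $\eta n/2$ options for each of the $s:=4r-3$ choices.

Put $M:=2|L|+1$. Applying H\"older's inequality in each coordinate, we find $\Omega(n^{sM})$ sequences of $s$ disjoint $M$-sets all of whose transversals are configurations as above. In each such blow-up choose disjoint copies $L_1,\dots,L_4$ of $L$, with $L_i$ in the blow-up of $Q_i$ and with its first two classes in the sets replacing $y_{i-1}$ and $y_i$. Add one further vertex from each of the sets replacing $y_1,y_2,y_3$. The resulting set links $u$ and $v$: attach to every $L_i$ the vertex preceding it, or attach to every $L_i$ the vertex following it. This set has size $4|L|+3\equiv-1\pmod h$, and any such set arises from $O(n^{sM-4|L|-3})$ sequences. So Lemma~\ref{absorb} applies.

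Take $Z$ from that lemma with $\varepsilon=\eta/2$. Note that $h$ divides $|Z|$, as $W$ may be empty. Deleting $Z$ lowers each $d_i$ by at most $|Z|$, and raises the right-hand side of (\ref{maincond}) by at most $|Z|$. By Theorem~\ref{main}, $G-Z$ therefore has an $H$-tiling that misses a set $W$ of at most $n^{1-c}$ vertices. Since $h$ divides $|W|$, a perfect $H$-tiling of $G[Z\cup W]$ completes it.
\end{proof}

\section{Concluding remarks}

We have not determined the best exponent in Theorem~\ref{main}. The proof allows any $c<1/(rh_r^{r-1})$, whereas Proposition~\ref{ex2} shows that $c$ cannot exceed $1/\sigma$ for suitable $H$. It would be interesting to know whether $n^{1-1/\sigma+o(1)}$ uncovered vertices can always be achieved.

Proposition~\ref{ex1} shows that (\ref{xcond}) is the best condition below the Koml\'os threshold that depends only on the class sizes $h_1,\dots,h_r$. For graphs that are not complete multipartite, such as $C_5$, finer structure may permit a weaker condition. We also leave open the characterisation of sufficient degree sequences in which some terms exceed the threshold; see~\cite{ht} for a discussion of such Chv\'atal-type problems.

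\end{document}
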